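# Existence of Hartree–Fock–Bogoliubov stars by averaging over cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lenzmann–Lewin theorem on compactness of minimizing sequences and strict binding for the gravitational Hartree–Fock–Bogoliubov functional, in the full range of parameters. Cutting a state along a suitable sphere of radius $R$ costs $o(1/R)$, whereas Newtonian attraction gains order $1/R$. This one observation gives coercivity, binding and tightness. No Euler–Lagrange equation or decay estimate is needed.

## 1. The theorem and what is new

Fix an integer $q\ge1$, a mass $m>0$ and $0<\kappa<4/\pi$. Let $p=-i\nabla$ and $T=\sqrt{p^2+m^2}-m$. A *state* is a pair $\omega=(\gamma,\alpha)$ of operators on $L^2(\mathbb R^3;\mathbb C^q)$ such that $\gamma^*=\gamma$, $\alpha^\top=-\alpha$,

$$0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1,$$

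and

$$\|\omega\|_{\mathcal X}:=\|(1-\Delta)^{1/4}\gamma(1-\Delta)^{1/4}\|_{\mathfrak S_1}+\|(1-\Delta)^{1/4}\alpha\|_{\mathfrak S_2}<\infty .$$

We write $\rho=\rho_\omega$ for the density of $\gamma$ and call $N(\omega)=\operatorname{Tr}\gamma$ the mass of $\omega$. Put

$$D(\rho,\rho')=\iint\frac{\rho(x)\rho'(y)}{|x-y|},\qquad D(\omega)=D(\rho,\rho),\qquad X(a)=\iint\frac{|a(x,y)|^2}{|x-y|},$$

where $|\cdot|$ is the Hilbert–Schmidt norm on matrices. The energy and its infimum are

$$\mathcal E(\omega)=\operatorname{Tr}T\gamma-\frac\kappa2\big(D(\omega)-X(\gamma)+X(\alpha)\big),\qquad I(\lambda)=\inf_{N(\omega)=\lambda}\mathcal E(\omega).$$

The critical mass is $\lambda^{\rm HFB}(\kappa)=\sup\{\lambda: I(\lambda)>-\infty\}$.

**Theorem** ([1, Theorem 1]). *Let $0<\lambda<\lambda^{\rm HFB}(\kappa)$.*

*(i) Every minimizing sequence for $I(\lambda)$ has a subsequence which, after translations, converges in $\mathcal X$ to a minimizer for $I(\lambda)$.*

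*(ii) $I(\lambda)<I(\lambda')+I(\lambda-\lambda')$ for all $0<\lambda'<\lambda$.*

### Previous work

The theorem is due to Lenzmann and Lewin [1]. Theirs is the only complete proof I know, although I could not search the literature. It follows Lions' concentration-compactness method [2].

Its hardest step is to truncate a minimizer to a ball of radius $R$ at cost $o(1/R)$. For this, [1] derives the Euler–Lagrange equation, bounds the chemical potential by a second-order expansion along Bogoliubov transformations, and proves decay by a coupled iteration for $\gamma$ and $\alpha$.

### What is new

1. **A cutting lemma replaces that entire step** (Lemma 3). We keep the outer piece of the cut state and integrate the cost of the cut over $R$. The lemma holds for arbitrary bounded sequences. Binding can therefore be proved before any minimizer is known to exist, and no iterated dichotomy argument is needed.
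2. **The same lemma gives coercivity below the critical mass** (Lemma 5). In [1], coercivity is deduced from the continuity of $\lambda^{\rm HFB}(\kappa)$, whose verification is omitted. We do not assume it.
3. **The remaining steps are more elementary.** Vanishing is excluded without existence, regularity or decay of a two-body eigenfunction. Strong convergence reduces to convergence of a Hilbert norm.

No result of [1] is used, but several ideas are borrowed. Frank, Killip and Nam [3] integrated over the position of a cut to prove nonexistence in the liquid drop model. The localization formula (5) is of Lieb–Yau type [4]. The comparison with dilute pairs and the splitting $\gamma=\alpha\alpha^*+(\gamma-\alpha\alpha^*)$ come from [1], which builds on [5]. Treating the square root of a density matrix as a two-body function is also as in [5].

## 2. Preliminaries

### Standard facts

We use the following textbook results. See [6] for Kato's inequality, and [7] for (F2), Rellich's theorem and (F4).

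**(F1)** In $\mathbb R^3$, $|x|^{-1}\le\frac\pi2|p|$ (Kato) and $|x|^{-2}\le4p^2$ (Hardy).

**(F2)** In $\mathbb R^3$, $\|f\|_3^2\le C\langle f,|p|f\rangle$ (Sobolev) and $\iint\rho(x)\rho(y)|x-y|^{-2}\le C\|\rho\|_{3/2}^2$ (Hardy–Littlewood–Sobolev).

**(F3)** Weak convergence in $H^{1/2}(\mathbb R^d)$ implies strong convergence in $L^2_{\rm loc}$ (Rellich). An operator of norm at most $C$ on both $L^2$ and $H^1$ has norm at most $C$ on $H^{1/2}$ (interpolation).

**(F4)** For $m\ge0$,
$$\langle\psi,T\psi\rangle=\iint k_m(x-y)|\psi(x)-\psi(y)|^2,\qquad 0\le k_m(z)\le k_0(z)=\frac1{2\pi^2|z|^4}.$$
For $m>0$, the kernel $k_m$ decays exponentially, so $\int|z|^2k_m(z)\,dz<\infty$.

### Basic bounds

Write $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$, so that $\rho=\sum_j|\psi_j|^2$. By Cauchy–Schwarz,
$$w(x,y):=\rho(x)\rho(y)-|\gamma(x,y)|^2\ge0.$$
Define $P=w+|\alpha|^2$, which is symmetric in $x,y$, and

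$$K(\omega)=\operatorname{Tr}|p|\gamma,\qquad W(\omega)=\iint\frac{w}{|x-y|},\qquad\mathcal G(\omega)=\operatorname{Tr}T\gamma-\frac\kappa2X(\alpha).$$

Then

$$\mathcal E=\mathcal G-\frac\kappa2W=\operatorname{Tr}T\gamma-\frac\kappa2\iint\frac{P}{|x-y|},\qquad 0\le W\le D.\tag{1}$$

Let $\mathcal E_0$ and $\mathcal G_0$ be the same functionals with $|p|$ in place of $T$. We have $\mathcal E_0-mN\le\mathcal E\le\mathcal E_0$.

The inequality $\Gamma^2\le\Gamma$ gives $\alpha\alpha^*\le\gamma$. With $\delta:=1-\pi\kappa/4>0$, Kato's inequality in the variable $x$ therefore yields

$$X(a)\le\frac\pi2\operatorname{Tr}|p|aa^*\quad\text{for any kernel }a,\qquad \mathcal G_0\ge\delta K.\tag{2}$$

Since $|\sqrt{\rho(x)}-\sqrt{\rho(y)}|^2\le\sum_j|\psi_j(x)-\psi_j(y)|^2$, the facts (F4), (F1) and (F2) give, in turn,

$$\langle\sqrt\rho,|p|\sqrt\rho\rangle\le K,\qquad D\le\frac\pi2NK,\qquad\iint\frac{\rho(x)\rho(y)}{|x-y|^2}\le CK^2.\tag{3}$$

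### Operations on states

Complex conjugation followed by exchange of the two components turns $\Gamma$ into $1-\Gamma$. To verify $0\le\Gamma\le1$, it thus suffices to check $\Gamma\ge0$. The following operations produce states.

* **Translation and dilation.** Dilating lengths by $\ell$ preserves $N$ and divides $K$ and $\mathcal E_0$ by $\ell$.
* **Thinning.** For $0\le t\le1$, the pair $(t\gamma,\sqrt t\,\alpha)$ is a state, because its matrix dominates $S\Gamma S$ with $S=\operatorname{diag}(\sqrt t,1)$. Thinning multiplies $\rho,\mathcal G,\mathcal G_0$ by $t$, and $W$ by $t^2$.
* **Localization.** For Lipschitz $0\le\chi\le1$, the pair $\chi\omega\chi=(\chi\gamma\chi,\chi\alpha\chi)$ is a state, because its matrix dominates $\chi\Gamma\chi$. Localization multiplies $P$ by $\chi(x)^2\chi(y)^2$.
* **Disjoint sum.** Suppose $\rho_1$ vanishes outside a set $\Omega$ and $\rho_2$ vanishes on $\Omega$. By $\alpha_j\alpha_j^*\le\gamma_j$ and antisymmetry, the kernels of $\omega_1$ and $\omega_2$ are supported in $\Omega\times\Omega$ and $\Omega^c\times\Omega^c$. Hence $\omega_1+\omega_2$ is a state, with matrix $1_\Omega\Gamma_11_\Omega+1_{\Omega^c}\Gamma_21_{\Omega^c}$. Both $\mathcal E$ and $\mathcal E_0$ satisfy

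$$\mathcal E(\omega_1+\omega_2)=\mathcal E(\omega_1)+\mathcal E(\omega_2)-\kappa D(\rho_1,\rho_2).\tag{4}$$

### Cutoffs

Let $\theta:\mathbb R^3\to[0,\pi/2]$ be Lipschitz, $\chi=\cos\theta$ and $\zeta=\sin\theta$. Then

$$\begin{aligned}&|(\chi\psi)(x)-(\chi\psi)(y)|^2+|(\zeta\psi)(x)-(\zeta\psi)(y)|^2-|\psi(x)-\psi(y)|^2\\&\quad=2\big[1-\cos(\theta(x)-\theta(y))\big]\operatorname{Re}\overline{\psi(x)}\cdot\psi(y)\le|\theta(x)-\theta(y)|^2|\psi(x)||\psi(y)|.\end{aligned}$$

Summing over the $\psi_j$ and using (F4), we get for all $m\ge0$

$$\operatorname{Tr}T\chi\gamma\chi+\operatorname{Tr}T\zeta\gamma\zeta\le\operatorname{Tr}T\gamma+\iint k_m(x-y)|\theta(x)-\theta(y)|^2\sqrt{\rho(x)\rho(y)}.\tag{5}$$

We use two families of cutoffs. Here $B_R=\{|x|<R\}$.

*Thin cutoffs.* For $R\ge1$, let $\theta_R$ equal $0$ for $|x|\le R-1$, equal $\pi/2$ for $|x|\ge R$, and be affine in $|x|$ in between. Put $\chi_R=\cos\theta_R$, $\zeta_R=\sin\theta_R$, and
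$$\omega^{<R}=\chi_R\omega\chi_R,\qquad\omega^{>R}=\zeta_R\omega\zeta_R.$$
The masses of these two states add up to $N(\omega)$.

*Scaled cutoffs.* For $r>0$, put $\xi_r=\chi_2(\cdot/r)$ and $\eta_r=\zeta_2(\cdot/r)$. Then $\xi_r=0$ outside $B_{2r}$ and $\eta_r=0$ on $B_r$. For these cutoffs and $m>0$, the error in (5) is at most $CNr^{-2}$, because $\int|z|^2k_m<\infty$.

**Lemma 1.** *For any states $\omega_1,\dots,\omega_k$, we have $I\big(\sum_jN(\omega_j)\big)\le\sum_j\mathcal E(\omega_j)$.*

*Proof.* Replace each $\omega_j$ by $\xi_r\omega_j\xi_r$ and let $r\to\infty$. By (5) and dominated convergence in (1), each energy increases by at most $o(1)$. The total lost mass $\varepsilon_r$ tends to $0$. Restore it with the state $(\varepsilon_r|\psi\rangle\langle\psi|,0)$, where $\psi\in C_c^\infty$ is fixed and normalized. This state has energy $o(1)$. Translate the $k+1$ states to have disjoint supports, add them, and use (4). ∎

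Call a sequence of states *bounded* if $N(\omega_n)+K(\omega_n)$ is bounded. Say that it has *profile* $f$ if moreover $\sqrt{\rho_n}\rightharpoonup f$ in $H^{1/2}$. In that case Rellich's theorem gives

$$M_n(R):=N(\omega_n^{<R})\ \xrightarrow{n\to\infty}\ M(R):=\int\chi_R^2f^2,\qquad M(R)\nearrow\mu:=\int f^2\quad(R\to\infty).\tag{6}$$

**Lemma 2.** *A bounded sequence with $\liminf D(\omega_n)>0$ has a nonzero profile, after translations and passage to a subsequence.*

*Proof.* Split $D$ at $|x-y|=r$. On the near region, use Cauchy–Schwarz and the last bound in (3). This gives

$$D\le\frac{N^2}r+CK\Big(N\sup_z\int_{|x-z|<r}\rho\Big)^{1/2}.$$

For a large fixed $r$, we can therefore translate so that $\liminf\int_{B_r}\rho_n>0$. By (3), a subsequence of $\sqrt{\rho_n}$ converges weakly in $H^{1/2}$. By Rellich's theorem, its limit is nonzero. ∎

## 3. The cutting lemma

By (1), (5) and the symmetry of $P$, both $\mathcal E$ and $\mathcal E_0$ satisfy

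$$\mathcal E(\omega^{<R})+\mathcal E(\omega^{>R})\le\mathcal E(\omega)+e(\omega,R),\tag{7}$$

where the *cost of the cut* is the nonnegative quantity

$$e(\omega,R)=\iint k_0(x-y)|\theta_R(x)-\theta_R(y)|^2\sqrt{\rho(x)\rho(y)}+\kappa\iint\chi_R(x)^2\zeta_R(y)^2\frac{P(x,y)}{|x-y|}.$$

**Lemma 3.** *Let $(\omega_n)$ and $(\tilde\omega_n)$ be bounded sequences with profiles. The two sequences may coincide. Then*

$$\liminf_{R\to\infty}\ \liminf_{n\to\infty}\ R\,\big[e(\omega_n,R)+e(\tilde\omega_n,R)\big]=0.$$

*Proof.* It suffices to prove, for each of the two sequences, that

$$\limsup_{n\to\infty}\int_1^Le(\omega_n,R)\,dR=o(\log L)\qquad(L\to\infty).\tag{8}$$

Indeed, if the lemma failed, then $\liminf_n[e(\omega_n,R)+e(\tilde\omega_n,R)]\ge c/R$ for some $c>0$ and all large $R$. By Fatou's lemma this contradicts (8).

*Interaction term.* The factor $\chi_R(x)^2\zeta_R(y)^2$ vanishes unless $|x|<R<|y|+1$. These $R$ form an interval of length at most $|x-y|+1$. By (2) and (3), the integral of this term over all $R$ is thus at most

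$$\kappa\iint P\,\Big(1+\frac1{|x-y|}\Big)\le\kappa(N+1)\Big(N+\frac\pi2K\Big),$$

which is bounded in $n$.

*Kinetic term.* Put $z=y-x$. We have

$$|\theta_R(x)-\theta_R(y)|\le\frac\pi2\min(1,|z|),\qquad\int_1^\infty|\theta_R(x)-\theta_R(y)|\,dR\le\frac\pi2|z|.$$

The second bound holds because $\theta_R(x)$ is a monotone function of $|x|-R$ with total variation $\pi/2$. Hence

$$\int_1^L|\theta_R(x)-\theta_R(y)|^2\,dR\le C\min(|z|^2,|z|,L),$$

and the left side vanishes unless $x$ or $y$ lies in $B_L$. With $f_n=\sqrt{\rho_n}$, the kinetic contribution to the integral in (8) is therefore at most

$$C\int j_L(z)\int_{B_L}f_n(x)f_n(x+z)\,dx\,dz,\qquad j_L(z):=\frac{\min(|z|^2,|z|,L)}{|z|^4}.$$

Note that $\int j_L=4\pi(2+\log L)$.

The inner integral is bounded by $N(\omega_n)$. Since $f_n\to f$ strongly in $L^2(B_L)$ and weakly in $L^2$, it converges to a limit no larger than $F(z):=\int f(x)f(x+z)\,dx$. By dominated convergence, the $\limsup$ of the kinetic contribution is at most $C\int j_LF$. For every $A>0$,

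$$\int j_LF\le4\pi A\|f\|_2^2+4\pi(2+\log L)\sup_{|z|>A}F(z).$$

Since $f\in L^2$, we have $F(z)\to0$ as $|z|\to\infty$. So $\int j_LF=o(\log L)$, which proves (8). ∎

## 4. Comparison with dilute pairs

**Lemma 4.** *There is $\beta<0$ such that $\mathcal G(\omega)\ge\beta N(\omega)$ for all states, while $I(s)<\beta s$ for all $s>0$.*

*Proof.* Let $H=T-\kappa/(2|u|)$, as a quadratic form on the functions $\phi\in H^{1/2}(\mathbb R^3;\mathbb C^{q\times q})$ with $\phi(-u)=-\phi(u)^\top$. Let $\beta$ be its infimum over normalized $\phi$. Kato's inequality gives $H\ge\delta|p|-m$, so $\beta$ is finite. Spreading out a smooth test function and using $T\le p^2/2m$ shows that $\beta<0$.

Use the coordinates $u=x-y$ and $v=(x+y)/2$. For an antisymmetric kernel $a$,
$$\operatorname{Tr}Taa^*=\tfrac12\big\langle a,[T(p_u+p_v/2)+T(p_u-p_v/2)]a\big\rangle.$$
The function $T(p)$ is convex with Hessian at most $1/m$, so

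$$\langle a,H_ua\rangle\le\operatorname{Tr}Taa^*-\frac\kappa2X(a)\le\langle a,H_ua\rangle+\frac{\|\nabla_va\|_2^2}{8m}.\tag{9}$$

For fixed $v$, an antisymmetric kernel has the symmetry required of $\phi$. Since $\gamma\ge\alpha\alpha^*$, the first inequality gives $\mathcal G(\omega)\ge\beta\|\alpha\|_2^2\ge\beta N(\omega)$.

*A compactly supported pair function.* For large $r$, choose a normalized $\phi_0$ with $\langle\phi_0,H\phi_0\rangle\le\beta+r^{-2}$. Radial cutoffs preserve the symmetry, and (5) gives

$$\langle\xi_r\phi_0,(H-\beta)\xi_r\phi_0\rangle+\Big(|\beta|-\frac\kappa{2r}\Big)\|\eta_r\phi_0\|_2^2\le Cr^{-2}.$$

Both terms are nonnegative, so $\|\xi_r\phi_0\|_2\to1$ as $r\to\infty$. Thus $\phi=\xi_r\phi_0/\|\xi_r\phi_0\|_2$ vanishes outside $B_{2r}$ and satisfies

$$\langle\phi,H\phi\rangle\le\beta+Cr^{-2},\qquad\langle\phi,|p|\phi\rangle\le C,\qquad\|\phi\|_1^2\le Cr^3.$$

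*The trial state.* Fix $g\in C_c^\infty(B_1)$ with $\|g\|_2^2=s$. Put $L=r^{5/3}$ and

$$a(x,y)=\phi(u)\,L^{-3/2}g(v/L).$$

By Young's inequality, $\varepsilon:=\|a\|_{\rm op}^2\le Cr^3L^{-3}=Cr^{-2}$. For large $r$, the pair $\omega=(aa^*,\sqrt{1-\varepsilon}\,a)$ is a state of mass $s$, because $1-\overline{aa^*}\ge1-\varepsilon$ implies

$$\Gamma\ge\begin{pmatrix}a\\ \sqrt{1-\varepsilon}\end{pmatrix}\begin{pmatrix}a^*&\sqrt{1-\varepsilon}\end{pmatrix}\ge0.$$

The quantity $X(a)=s\int|\phi|^2/|u|$ is bounded in $r$, and by (9) so is $K(\omega)$. Since $\gamma^2\le\varepsilon\gamma$, (2) gives $X(\gamma)\le C\varepsilon$. Also $X(\alpha)\ge X(a)-C\varepsilon$. Finally, $\rho$ vanishes outside $B_{2L}$, so $D(\omega)\ge s^2/(4L)$. The second inequality in (9) now yields

$$I(s)\le\mathcal E(\omega)\le\beta s+Cr^{-2}-\frac{\kappa s^2}{8}\,r^{-5/3}.$$

This is less than $\beta s$ for large $r$. ∎

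By Lemmas 1 and 4, $I$ is subadditive and negative on $(0,\infty)$. It is therefore nonincreasing, and finite below $\lambda^{\rm HFB}(\kappa)$.

## 5. Coercivity

**Lemma 5.** *If $0<\lambda<\lambda^{\rm HFB}(\kappa)$, there is $c>0$ such that $\mathcal E_0\ge cK$, and hence $\mathcal E\ge cK-m\lambda$, on all states of mass at most $\lambda$.*

The idea is that a state with $\mathcal E_0\approx0$ could bind a faint, enlarged copy of itself, which would make $\mathcal E_0$ negative.

*Proof.* Fix $\Lambda\in(\lambda,\lambda^{\rm HFB}(\kappa))$. On states of mass at most $\Lambda$ we have $\mathcal E_0\ge\mathcal E\ge I(\Lambda)>-\infty$. By dilation,

$$\mathcal E_0(\omega)\ge0\qquad\text{whenever }N(\omega)\le\Lambda.\tag{10}$$

Suppose the lemma fails. After dilations, there are states with $N(\omega_n)\le\lambda$, $K(\omega_n)=1$ and $\mathcal E_0(\omega_n)\to0$. By (1) and (2), $\frac\kappa2D(\omega_n)\ge\delta-o(1)$. By Lemma 2, we may assume that the sequence has a profile with $\mu>0$, in the notation (6). Both $\omega_n^{<R}$ and $\omega_n^{>R}$ satisfy (10), so (7) and Lemma 3 give

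$$\liminf_{R\to\infty}\ \liminf_{n\to\infty}\ R\,\mathcal E_0(\omega_n^{<R})=0.\tag{11}$$

*Step 1: a state that is bound by a point mass $\mu$.* Fix $R_0$ with $M(R_0)>0$. For $R\ge R_0$ we have $D(\omega_n^{<R})\ge M_n(R_0)^2/(2R_0)$, and this lower bound has a positive limit independent of $R$. By (6) and (11), we can choose $R$ and then $n$ so that $\sigma=\omega_n^{<R}$ satisfies

$$0<N(\sigma)\le\tfrac32\mu,\qquad\mathcal E_0(\sigma)<\tfrac\kappa6D(\sigma).$$

Then

$$\mathcal G_0(\sigma)\le\mathcal E_0(\sigma)+\tfrac\kappa2D(\sigma)<\tfrac{2\kappa}3D(\sigma)\le\kappa\mu\,\frac{D(\sigma)}{N(\sigma)}.$$

The last quotient is an average over $y$ of $\int\rho_\sigma(x)|x-y|^{-1}dx$. After translating $\sigma$, we therefore have

$$\mathcal G_0(\sigma)<\kappa\mu\int\frac{\rho_\sigma(x)}{|x|}\,dx.$$

*Step 2: making a hole and reducing the mass.* We have $|\nabla\eta_r|\le\pi|x|^{-1}1_{B_{2r}}$ almost everywhere. By Hardy's inequality, multiplication by $\eta_r$ is uniformly bounded on $H^1$ and tends strongly to the identity as $r\to0$. By interpolation and density, the same holds on $H^{1/2}$. Dominated convergence then shows that, for small $r$,

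$$\mathcal G_0(\eta_r\sigma\eta_r)<\kappa\mu\int\frac{\eta_r(x)^2\rho_\sigma(x)}{|x|+r}\,dx.$$

Thinning multiplies both sides by the same factor, so we may reduce the mass to at most $\Lambda-\lambda$. Now dilate by $1/r$ and use $\mathcal E_0\le\mathcal G_0$. We obtain a fixed state $\tau$ with

$$N(\tau)\le\Lambda-\lambda,\qquad\rho_\tau=0\text{ on }B_1,\qquad\mathcal E_0(\tau)<\kappa\mu J,\quad\text{where }J:=\int\frac{\rho_\tau(x)}{|x|+1}\,dx.$$

*Step 3: contradiction.* Let $n$ and $R$ be arbitrary again, and let $\tau_R$ be $\tau$ dilated by $R$. Its density vanishes on $B_R$, so $\omega_n^{<R}+\tau_R$ is a state of mass at most $\Lambda$. By (10) and (4),

$$0\le R\,\mathcal E_0(\omega_n^{<R}+\tau_R)\le R\,\mathcal E_0(\omega_n^{<R})+\mathcal E_0(\tau)-\kappa M_n(R)J.$$

By (6) and (11), this implies $\mathcal E_0(\tau)\ge\kappa\mu J$, a contradiction. ∎

## 6. Proof of the theorem

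Fix $0<\lambda<\lambda^{\rm HFB}(\kappa)$ and let $0<s\le\lambda$. By Lemma 5, every minimizing sequence for $I(s)$ is bounded. By (1) and Lemma 4, it satisfies

$$\liminf_{n\to\infty}\frac\kappa2D(\omega_n)\ge\beta s-I(s)>0.$$

By Lemma 2, *it has a nonzero profile after translations and passage to a subsequence.*

Lemma 5 also bounds $|\mathcal G|$ and $W$ uniformly on states with $N\le\lambda$ and $\mathcal E\le0$. Monotonicity of $I$ and thinning therefore give
$$I(s)\le I(ts)\le I(s)+C(1-t)\qquad(0<t\le1),$$
with $C$ independent of $s$. Hence *$I$ is continuous on $(0,\lambda]$.*

### Step 1: strict binding

Take minimizing sequences $(\omega_n)$ for $I(\lambda')$ and $(\tilde\omega_n)$ for $I(\lambda-\lambda')$, with profiles of masses $\mu,\tilde\mu>0$. Cut both at radius $R$. Translate $\tilde\omega_n^{<R}$ by a vector of length $2R$ and add it to $\omega_n^{<R}$. These two pieces lie in disjoint balls whose points are at most $4R$ apart.

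Apply Lemma 1 to this sum and the two outer pieces. By (4) and (7),

$$I(\lambda)\le\mathcal E(\omega_n)+\mathcal E(\tilde\omega_n)+e(\omega_n,R)+e(\tilde\omega_n,R)-\frac{\kappa M_n(R)\tilde M_n(R)}{4R}.$$

Letting $n\to\infty$ gives

$$R\,\big[I(\lambda)-I(\lambda')-I(\lambda-\lambda')\big]\le\liminf_{n\to\infty}R\,\big[e(\omega_n,R)+e(\tilde\omega_n,R)\big]-\frac\kappa4M(R)\tilde M(R).$$

Since $M(R)\tilde M(R)\to\mu\tilde\mu>0$, Lemma 3 shows that the right side is negative for some $R$. This proves (ii).

### Step 2: no mass is lost

Let $(\omega_n)$ be any minimizing sequence for $I(\lambda)$. Translate and pass to a subsequence so that it has a profile $f$ of mass $\mu\in(0,\lambda]$. By (7),

$$e(\omega_n,R)\ge I(M_n(R))+I(\lambda-M_n(R))-\mathcal E(\omega_n).$$

If $\mu<\lambda$, then (6), the continuity of $I$ and (ii) give

$$\liminf_{R\to\infty}\ \liminf_{n\to\infty}\ e(\omega_n,R)\ge I(\mu)+I(\lambda-\mu)-I(\lambda)>0.$$

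This contradicts Lemma 3, so $\mu=\lambda$. Hence $\sqrt{\rho_n}\to f$ strongly in $L^2$, and in particular $(\rho_n)$ is tight.

### Step 3: strong convergence

Put $A=(p^2+m^2)^{1/4}$ and $b_n=(\gamma_n-\alpha_n\alpha_n^*)^{1/2}$. On pairs of kernels, consider the quadratic form

$$Q(\alpha,b)=\|A\alpha\|_{\mathfrak S_2}^2+\|Ab\|_{\mathfrak S_2}^2-\frac\kappa2X(\alpha).$$

By (2), $\sqrt Q$ is a Hilbert norm equivalent to $(\|A\alpha\|_{\mathfrak S_2}^2+\|Ab\|_{\mathfrak S_2}^2)^{1/2}$. Moreover,

$$\mathcal E(\omega_n)=Q(\alpha_n,b_n)-m\lambda-\frac\kappa2W(\omega_n).\tag{12}$$

The pairs $(\alpha_n,b_n)$ are bounded in this norm. Since $\alpha_n^\top=-\alpha_n$ and $b_n^*=b_n$, the kernels have the same regularity in $y$ as in $x$. They are thus bounded in $H^{1/2}(\mathbb R^6)$. Both marginals of $|\alpha_n|^2+|b_n|^2$ equal $\rho_n$, so these functions are tight on $\mathbb R^6$. By Rellich's theorem, a subsequence of $(\alpha_n,b_n)$ converges to some $(\alpha,b)$, strongly in $L^2(\mathbb R^6)$ and weakly with respect to $Q$.

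It follows that $\gamma_n\to\gamma:=\alpha\alpha^*+bb^*$ in trace norm. The constraints pass to the limit, so $\omega=(\gamma,\alpha)$ is a state of mass $\lambda$, and (12) holds for it too. Also $w_n\to w$ in $L^1(\mathbb R^6)$. By Cauchy–Schwarz and (3),

$$|W(\omega_n)-W(\omega)|^2\le\|w_n-w\|_1\iint\frac{w_n+w}{|x-y|^2}\longrightarrow0.$$

Weak convergence and (12) now give

$$0\le Q(\alpha_n-\alpha,b_n-b)=Q(\alpha_n,b_n)-Q(\alpha,b)+o(1)=I(\lambda)-\mathcal E(\omega)+o(1).$$

Since $\mathcal E(\omega)\ge I(\lambda)$, we conclude that $\omega$ is a minimizer, and that $A\alpha_n\to A\alpha$ and $Ab_n\to Ab$ in $\mathfrak S_2$. Consequently

$$A\gamma_nA=(A\alpha_n)(A\alpha_n)^*+(Ab_n)(Ab_n)^*\longrightarrow A\gamma A\quad\text{in }\mathfrak S_1.$$

The operator $(1-\Delta)^{1/4}A^{-1}$ is bounded, so $\omega_n\to\omega$ in $\mathcal X$. This proves (i). ∎
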